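\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Framed sheaves on Hirzebruch surfaces]{Betti numbers of moduli of framed sheaves on Hirzebruch surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Bruzzo, Poghossian and Tanzini for the Poincar\'e polynomial of the moduli space of framed torsion-free sheaves on a Hirzebruch surface. We use one explicit $\C^*$-action, whose fixed points, tangent weights and limits can all be written down directly. The proof needs neither an Uhlenbeck space nor the arm--leg character formula.
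\end{abstract}

\maketitle

\section{Introduction}

This paper is about the topology of the moduli space $\M^p(r,k,n)$ of framed torsion-free sheaves on the Hirzebruch surface $\FF_p$. Its Poincar\'e polynomial was found by Bruzzo, Poghossian and Tanzini \cite{BPT1,BPT2}. We reprove their formula, Theorem \ref{main} below, for all $p\ge1$, $r\ge 1$, $k$ and $n$. The physical interest of these spaces is that their Euler characteristics enter the Vafa--Witten partition function \cite{VW} of the total space of $\cO_{\PP^1}(-p)$, and through it the black hole counting proposed in \cite{OSV}.

The proof in \cite{BPT1,BPT2} extends the one given by Nakajima and Yoshioka for $p=1$ \cite{NY}, and has two substantial ingredients. One is the character of the tangent space at the fixed points of an $(r+2)$-dimensional torus. It rests on the arm--leg formula for instantons on $\C^2$ \cite{FP}, and is afterwards specialized to a generic one-parameter subgroup. The other is a projective morphism to an Uhlenbeck--Donaldson space \cite{BMT}, which justifies localization on a noncompact variety. The detailed study of this second point by Abdellaoui \cite{Ab} also goes through Uhlenbeck spaces.

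We keep the localization strategy and dispense with both ingredients. We let $z\in\C^*$ multiply the fibres of the surface by $z^r$ and the framing by $\operatorname{diag}(z^{-1},\dots,z^{-r})$. This choice has three consequences.
\begin{itemize}
\item A primitive $r$-th root of unity acts trivially on the surface and with distinct eigenvalues on the framing. It therefore splits each fixed sheaf into sheaves of rank one.
\item A whole curve in the surface is fixed, so the Euler form vanishes on equivariant sheaves of finite length supported on it. This removes the term that produces arms and legs.
\item The limit of any framed sheaf as $z\to0$ is obtained by rescaling a local basis and taking one direct image.
\end{itemize}
Apart from standard sheaf theory, we quote two results: the existence of the moduli space with its deformation theory \cite{BM}, and the Bia\l ynicki-Birula formula \cite{BB,HRV}.

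Several ideas are borrowed. The fixed components are the ones found in \cite{NY,BPT1}, and their description in rank one is in \cite[Ch.~7]{Na}. Nevins \cite{Ne} constructed limits for the fibrewise scaling action on rank two framed sheaves on ruled surfaces, and used them to compute homology when the base is elliptic. Extending a family of sheaves across codimension two is a device familiar from Langton's work \cite{La}.

\section{Framed sheaves on Hirzebruch surfaces}

Fix $p\ge1$, and let $X=\FF_p$ be the projective completion of the total space $X_p$ of $\cO_{\PP^1}(-p)$. We write $C$ for the zero section, $C_\infty=X\setminus X_p$ for the section at infinity, and $K$ for the canonical divisor. The group $\operatorname{Pic}X$ is generated by $C$ and a fibre $F$, and
$$C^2=-p,\qquad C_\infty^2=p,\qquad C\cdot C_\infty=0,\qquad F\cdot C_\infty=1,\qquad (K+C_\infty)\cdot C_\infty=-2.$$

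A \emph{framed sheaf} is a torsion-free sheaf $\E$ of rank $r$ on $X$ together with an isomorphism $\phi\colon\E|_{C_\infty}\to\cO_{C_\infty}^{\oplus r}$. Such a sheaf is locally free near $C_\infty$, since its fibres there have dimension $r$. Isomorphisms of framed sheaves are required to respect $\phi$. We denote by $\M=\M^p(r,k,n)$ the moduli space of framed sheaves with
$$c_1(\E)=kC,\qquad c_2(\E)-\frac{r-1}{2r}\,c_1(\E)^2=n.$$

\subsection{The moduli space}
By \cite[Theorems 3.1 and 4.3]{BM}, $\M$ is a quasi-projective scheme and a fine moduli space. Its tangent space at $(\E,\phi)$ is naturally isomorphic to $\Ext^1(\E,\E(-C_\infty))$, and it is smooth at that point if $\Ext^2(\E,\E(-C_\infty))=0$. We recall the proof of a standard vanishing.

\begin{lemma}\label{vanish}
For every framed sheaf, $\Hom(\E,\E(-C_\infty))=\Ext^2(\E,\E(-C_\infty))=0$. Hence $\M$ is smooth, and an endomorphism of $\E$ is determined by its restriction to $C_\infty$.
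\end{lemma}

\begin{proof}
Let $D$ be a divisor with $D\cdot C_\infty<0$. A nonzero morphism $\E\to\E(D)$ would vanish to some finite order $m\ge0$ along $C_\infty$. Its leading term would be a nonzero matrix of sections of $\cO_{C_\infty}(D-mC_\infty)$, a line bundle of negative degree. So $\Hom(\E,\E(D))=0$. Take $D=-C_\infty$ for the first group. For the second, take $D=K+C_\infty$ and use Serre duality.
\end{proof}

\subsection{A one-parameter action}
For $z\in\C^*$, let $G_z$ be the automorphism of $X$ that multiplies the fibres of $X_p$ by $z^r$. It fixes $C$ and $C_\infty$ pointwise. We let $\C^*$ act on $\M$ by
\begin{equation}\label{action}
z\cdot(\E,\phi)=\big((G_z^{-1})^*\E,\ \rho(z)\circ\phi\big),\qquad \rho(z)=\operatorname{diag}(z^{-1},\dots,z^{-r}).
\end{equation}
The action is algebraic because $\M$ is fine.

For a Young diagram $Y$, we write $|Y|$ for the number of boxes, $l(Y)$ for the number of columns, and $m_i$ for the number of columns of length $i$. The boxes of a column of length $i$ have \emph{heights} $0,\dots,i-1$. Thus, for $j\ge0$, the number of boxes of height $j$ equals the number of columns longer than $j$.

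Let us describe the invariant finite subschemes $Z\subset X_p$. As $X_p$ is the relative spectrum of $\bigoplus_{j\ge0}\cO_{\PP^1}(pj)$, they correspond to the graded ideals of finite colength in this algebra. In other words,
\begin{equation}\label{graded}
\cO_Z=\bigoplus_{j\ge0}\cO_{\PP^1}(pj)|_{D_j},
\end{equation}
where $D_0\ge D_1\ge\cdots$ are effective divisors on $\PP^1$, almost all zero. The \emph{shape} of $Z$ is the diagram $Y$ with $\deg D_j$ boxes of height $j$. The differences $D_{i-1}-D_i$ are arbitrary effective divisors of degree $m_i$. So the subschemes of shape $Y$ are parametrized bijectively by
$$\prod_{i\ge1}\operatorname{Sym}^{m_i}\PP^1=\prod_{i\ge1}\PP^{m_i}.$$
They form a flat family over this space, as one sees by inserting the universal divisors in \eqref{graded}.

Given integers $k_\alpha$ and finite subschemes $Z_\alpha\subset X_p$, consider the sheaf
\begin{equation}\label{split}
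\E=\bigoplus_{\alpha=1}^r\cI_{Z_\alpha}(k_\alpha C).
\end{equation}
Each summand coincides with $\cO_X$ near $C_\infty$, and this gives $\E$ a framing. By the Whitney formula, $\E$ belongs to $\M$ exactly when the $k_\alpha$ and the lengths $|Y_\alpha|$ of the $Z_\alpha$ satisfy
\begin{equation}\label{labels}
\sum_{\alpha=1}^r k_\alpha=k,\qquad \sum_{\alpha=1}^r|Y_\alpha|+\frac p{2r}\sum_{\alpha<\beta}(k_\alpha-k_\beta)^2=n.
\end{equation}
Let $\Lambda$ be the finite set of pairs $(\vec k,\vec Y)$, consisting of $r$ integers and $r$ Young diagrams, that satisfy \eqref{labels}. We write $m_i^{(\alpha)}$ for the number of columns of length $i$ in $Y_\alpha$.

\begin{prop}\label{fixed}
The fixed locus of \eqref{action} is compact, and its connected components are indexed by $\Lambda$. The component labelled by $(\vec k,\vec Y)$ consists of the sheaves \eqref{split} with $Z_\alpha$ invariant of shape $Y_\alpha$. It is homeomorphic to $\prod_{\alpha,i}\PP^{m_i^{(\alpha)}}$.
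\end{prop}

\begin{proof}
Let $(\E,\phi)$ be fixed, and put $\zeta=e^{2\pi\sqrt{-1}/r}$. Since $G_\zeta$ is the identity, $\E$ has an automorphism $\psi$ that acts as $\rho(\zeta)$ on the framing. By Lemma \ref{vanish}, $\psi$ is unique and $\psi^r=1$. Hence $\E$ is the direct sum of the eigensheaves $\E_\alpha=\ker(\psi-\zeta^{-\alpha})$, and $\phi$ identifies $\E_\alpha|_{C_\infty}$ with the $\alpha$-th copy of $\cO_{C_\infty}$.

The line bundle $\E_\alpha^{**}$ has degree zero on $C_\infty$, so it is $\cO(k_\alpha C)$ for some integer $k_\alpha$. Thus $\E_\alpha\simeq\cI_{Z_\alpha}(k_\alpha C)$ with $Z_\alpha\subset X_p$ finite. After rescaling these isomorphisms, $(\E,\phi)$ is the framed sheaf \eqref{split}. The uniqueness of $\psi$ shows that the framed sheaf \eqref{split} determines the $k_\alpha$ and the $Z_\alpha$.

A diagonal change of the framing of \eqref{split} is induced by an automorphism of the sheaf. So $z$ acts on these points of $\M$ by $Z_\alpha\mapsto G_z(Z_\alpha)$, and such a point is fixed if and only if every $Z_\alpha$ is invariant. The flat families constructed above now give injective morphisms $\prod_{\alpha,i}\PP^{m_i^{(\alpha)}}\to\M$, one for each element of $\Lambda$. They are homeomorphisms onto their images, which are compact, connected and disjoint, and which cover the fixed locus.
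\end{proof}

\section{The Poincar\'e polynomial}

We now find the tangent weights at the fixed points, show that every orbit has a limit, and count the negative weights. We write $P_t(M)=\sum_i\dim H^i(M,\mathbb Q)\,t^i$.

\subsection{Weights on the tangent spaces}
The group $\C^*$ acts on functions by $f\mapsto f\circ G_z^{-1}$, so a linear coordinate on the fibres of $X_p$ has weight $-r$. At a point $x\in C$, the space $T_xX$ has weights $0$ and $r$, and the fibre of $\cO(K)$ has weight $-r$. We linearize $\cO(aC+bC_\infty)$ as a sheaf of rational functions; its fibres along $C$ then have weight $ra$. For equivariant sheaves $\mathcal A$ and $\mathcal B$, we regard
$$\chi(\mathcal A,\mathcal B)=\sum_i(-1)^i\Ext^i(\mathcal A,\mathcal B)$$
as a character, that is, as an element of $\Z[z,z^{-1}]$.

Set $w_\alpha=rk_\alpha-\alpha$, and for $d\in\Z$ define
$$h_d(z)=\sum_{j=0}^{d-1}(pj+1)\,z^{-rj}\quad(d\ge0),\qquad\qquad h_d(z)=\sum_{j=1}^{-d}(pj-1)\,z^{rj}\quad(d<0).$$

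\begin{prop}\label{weights}
At every point of the component labelled by $(\vec k,\vec Y)$, the tangent space to $\M$ has character
\begin{equation}\label{char}
\sum_{\alpha,\beta=1}^r z^{\alpha-\beta}\,h_{k_\alpha-k_\beta}(z)\ +\ \sum_{\alpha,\beta=1}^r\ \sum_{s\in Y_\alpha}\big(z^{v_{\alpha\beta}(s)}+z^{r-v_{\alpha\beta}(s)}\big),
\end{equation}
where $v_{\alpha\beta}(s)=w_\alpha-w_\beta-rj$ for a box $s$ of height $j$.
\end{prop}

\begin{proof}
Let $\cL_\alpha$ be $\cO(k_\alpha C)$ with its linearization multiplied by $z^{-\alpha}$. Its weight along $C$ is $w_\alpha$. Put $\cL=\bigoplus\cL_\alpha$ and $\cQ=\bigoplus\cL_\alpha|_{Z_\alpha}$, so that $\E=\ker(\cL\to\cQ)$. With this linearization of $\E$, the group acts on the framing through $\rho$. The naturality of $T_\E\M\simeq\Ext^1(\E,\E(-C_\infty))$ therefore makes this isomorphism equivariant. Since $\cQ$ is supported away from $C_\infty$, Lemma \ref{vanish} gives
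$$T_\E\M=-\chi(\E,\E(-C_\infty))=-\chi(\cL,\cL(-C_\infty))+\chi(\cL,\cQ)+\chi(\cQ,\cL)-\chi(\cQ,\cQ).$$

For the first term, we claim that $-\chi(\cO,\cO(-dC-C_\infty))=h_d$. Both sides vanish for $d=0$, because $\cO(-C_\infty)$ has degree $-1$ on the fibres. Both sides increase by $(pd+1)z^{-rd}$ when $d$ is replaced by $d+1$. For the left side this follows from
$$0\to\cO(-(d+1)C-C_\infty)\to\cO(-dC-C_\infty)\to\cO_C(-dC)\to0,$$
as $\cO_C(-dC)$ has degree $pd$ and weight $-rd$. The claim follows, and with $d=k_\alpha-k_\beta$ it yields the first sum in \eqref{char}.

By \eqref{graded}, $\cQ$ has an equivariant filtration whose quotients are skyscraper sheaves $\C_x$ at points $x\in C$. There is one quotient, of weight $w_\alpha-rj$, for each box of height $j$ in $Y_\alpha$. Hence
$$\chi(\cL,\cQ)=\sum_{\alpha,\beta}\sum_{s\in Y_\alpha}z^{v_{\alpha\beta}(s)}.$$
By Serre duality, $\chi(\cQ,\cL)$ is dual to $\chi(\cL,\cQ(K))=z^{-r}\chi(\cL,\cQ)$. These two terms give the second sum in \eqref{char}.

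Finally, $\chi(\C_x,\C_{x'})=0$ for $x\ne x'$, while for $x\in C$ the Koszul complex gives
$$\chi(\C_x,\C_x)=\sum_i(-1)^i\,\textstyle\bigwedge^iT_xX=(1-1)(1-z^r)=0.$$
So $\chi(\cQ,\cQ)=0$.
\end{proof}

\subsection{Topology and limits}
We use the following form of the theorem of Bia\l ynicki-Birula; see \cite[Theorem 4.1]{BB} and \cite[Theorem 1.3.7]{HRV}. \emph{Let $\C^*$ act on a smooth quasi-projective variety $M$. Assume that the fixed locus is compact and that $\lim_{z\to0}z\cdot x$ exists for all $x\in M$. Then}
\begin{equation}\label{bb}
P_t(M)=\sum_S t^{2\nu(S)}P_t(S).
\end{equation}
\emph{Here $S$ runs over the connected components of the fixed locus, and the index $\nu(S)$ is the number of negative weights in $T_xM$ for $x\in S$.} The formula is additive over the components of $M$, so $M$ need not be connected. For $M=\M$, only the existence of limits remains to be checked.

\begin{prop}\label{limits}
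For every $(\E,\phi)\in\M$, the orbit map $z\mapsto z\cdot(\E,\phi)$ extends to a morphism $\C\to\M$.
\end{prop}

\begin{proof}
We must extend the family \eqref{action} from $X\times\C^*$ to $X\times\C$. We first extend it to the open set $W=(X\times\C)\setminus(C\times\{0\})$.

The surface $U=X\setminus C$ is the total space of a line bundle with zero section $C_\infty$, and $G_z^{-1}$ multiplies its fibres by $z^r$. So $\mu(x,z)=G_z^{-1}(x)$ extends to a morphism $\mu\colon W\to X$. It maps $U\times\{0\}$ to $C_\infty$, and it is the projection on $C_\infty\times\C$.

Cover $C_\infty$ by open sets $V\subset U$ carrying a linear fibre coordinate $u$ and a basis $e_1,\dots,e_r$ of $\E$ that restricts to the framing. Note that $\mu^*u=z^ru$. On $\mu^{-1}(V)$ consider the sections
$$f_\alpha=z^\alpha\,\mu^*e_\alpha,\qquad\alpha=1,\dots,r,$$
of $\mu^*\E$. On an overlap, a second such basis has the form $e'_\beta=e_\beta+u\sum_\alpha a_{\alpha\beta}e_\alpha$ with regular coefficients. Therefore
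\begin{equation}\label{glue}
f'_\beta=f_\beta+u\sum_\alpha z^{r+\beta-\alpha}\,(\mu^*a_{\alpha\beta})\,f_\alpha .
\end{equation}
All exponents $r+\beta-\alpha$ are positive. By this and by symmetry, the $f_\alpha$ and the $f'_\alpha$ generate the same subsheaf of $\mu^*\E$.

We thus obtain a coherent torsion-free sheaf $\F$ on $W$, equal to $\mu^*\E$ where $z\ne0$, and free with basis $f_1,\dots,f_r$ on each $\mu^{-1}(V)$. In particular $\F$ is locally free along $U\times\{0\}$. Setting $u=0$ in \eqref{glue}, we see that the $f_\alpha$ define a trivialization of $\F$ on $C_\infty\times\C$. For $z\ne0$ this trivialization is $\rho(z)\circ\phi$.

Now let $\iota\colon W\to X\times\C$ be the inclusion, and put $\G=\iota_*\F$. The complement of $W$ has codimension two, so the direct image of the reflexive sheaf $\F^{**}$ is coherent (extend $\F^{**}$ to a reflexive sheaf and use \cite[Proposition 1.6]{Ha}). Its quasi-coherent subsheaf $\G$ is then coherent as well. Moreover $\G$ is torsion-free, hence flat over $\C$. Left exactness of $\iota_*$ gives an injection
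$$\G/z\G\hookrightarrow\iota_*(\F/z\F).$$
The target is the direct image of a vector bundle on $U$, so the fibre of $\G$ at $z=0$ is torsion-free. Hence $\G$ is a flat family of framed sheaves. Its Chern classes are constant by flatness, and it defines the required morphism.
\end{proof}

\subsection{Counting the negative weights}
Fix $(\vec k,\vec Y)\in\Lambda$. All coefficients in \eqref{char} are nonnegative, so we may count term by term.

Consider the first sum. The diagonal terms vanish. Since $|\alpha-\beta|<r$, the term $z^{\alpha-\beta}h_d$ has only positive weights when $d<0$. When $d>0$ all its weights are negative, with one exception: the single weight with $j=0$ is positive if $\alpha>\beta$. So, for $\alpha<\beta$ and $d=k_\alpha-k_\beta$, the terms $(\alpha,\beta)$ and $(\beta,\alpha)$ together contribute
\begin{equation}\label{lprime}
l'_{\alpha,\beta}=\begin{cases}
\displaystyle\sum_{j=0}^{d-1}(pj+1)=\frac{(k_\alpha-k_\beta)\big(p(k_\alpha-k_\beta-1)+2\big)}2&\text{if }k_\alpha\ge k_\beta,\\[14pt]
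\displaystyle\sum_{j=1}^{-d-1}(pj+1)=\frac{(k_\beta-k_\alpha-1)\big(p(k_\beta-k_\alpha)+2\big)}2&\text{if }k_\alpha<k_\beta.
\end{cases}
\end{equation}

In the second sum, a pair $z^v+z^{r-v}$ contains exactly one negative weight, unless $0\le v\le r$, in which case it contains none. For a box of $Y_\alpha$ of height $j\ge 0$ we have $v=r(k_\alpha-k_\beta-j)+\beta-\alpha$. So the exceptional case occurs precisely when
$$j=0\quad(\beta=\alpha),\qquad j=k_\alpha-k_\beta\quad(\beta>\alpha),\qquad j=k_\alpha-k_\beta-1\quad(\beta<\alpha).$$
The term $(\alpha,\alpha)$ therefore contributes $|Y_\alpha|-l(Y_\alpha)$. For $\alpha<\beta$, the terms $(\alpha,\beta)$ and $(\beta,\alpha)$ contribute $|Y_\alpha|+|Y_\beta|-n'_{\alpha,\beta}$, where $n'_{\alpha,\beta}$ counts the boxes of height $k_\alpha-k_\beta$ in $Y_\alpha$ and those of height $k_\beta-k_\alpha-1$ in $Y_\beta$. Exactly one of these two heights is nonnegative, so
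\begin{equation}\label{nprime}
n'_{\alpha,\beta}=\begin{cases}
\#\{\text{columns of $Y_\alpha$ longer than $k_\alpha-k_\beta$}\}&\text{if }k_\alpha\ge k_\beta,\\[2pt]
\#\{\text{columns of $Y_\beta$ longer than $k_\beta-k_\alpha-1$}\}&\text{if }k_\alpha<k_\beta.
\end{cases}
\end{equation}
Altogether, the index of the component is
\begin{equation}\label{index}
\nu(\vec k,\vec Y)=\sum_\alpha\big(|Y_\alpha|-l(Y_\alpha)\big)+\sum_{\alpha<\beta}\big(l'_{\alpha,\beta}+|Y_\alpha|+|Y_\beta|-n'_{\alpha,\beta}\big).
\end{equation}

\begin{thm}[Bruzzo--Poghossian--Tanzini]\label{main}
For all $p\ge1$, $r\ge1$, $k$ and $n$,
$$P_t(\M^p(r,k,n))=\sum_{(\vec k,\vec Y)}\ \prod_{\alpha=1}^r\left(t^{2(|Y_\alpha|-l(Y_\alpha))}\prod_{i=1}^\infty\frac{t^{2(m_i^{(\alpha)}+1)}-1}{t^2-1}\right)\prod_{\alpha<\beta}t^{2(l'_{\alpha,\beta}+|Y_\alpha|+|Y_\beta|-n'_{\alpha,\beta})}.$$
The sum runs over the solutions of \eqref{labels}, and $l'_{\alpha,\beta}$, $n'_{\alpha,\beta}$ are given by \eqref{lprime} and \eqref{nprime}.
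\end{thm}

\begin{proof}
Lemma \ref{vanish} and Propositions \ref{fixed} and \ref{limits} show that \eqref{bb} applies to $\M$. The fixed components are the products of projective spaces in Proposition \ref{fixed}, and their indices are given by \eqref{index}. It remains to insert $P_t(\PP^m)=(t^{2(m+1)}-1)/(t^2-1)$.
\end{proof}

\subsection{Generating function and special cases}
The count above treats each column separately, so the sum over diagrams can be carried out in any rank. A column of length $i$ in $Y_\alpha$ gives $ri$ pairs of weights. The value $v=r$ never occurs, so the number of exceptional pairs among them is
$$c_{\alpha,i}=\#\{\beta: 0\le w_\alpha-w_\beta<ri\}.$$
Using $\sum_m P_t(\PP^m)\,x^m=\big((1-x)(1-t^2x)\big)^{-1}$, we obtain
\begin{multline*}
\sum_nP_t(\M^p(r,k,n))\,q^n=\sum_{k_1+\dots+k_r=k}\ \prod_{\alpha<\beta}q^{\frac p{2r}(k_\alpha-k_\beta)^2}\,t^{2l'_{\alpha,\beta}}\\
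\times\prod_{\alpha=1}^r\prod_{i=1}^\infty\frac1{\big(1-q^it^{2(ri-c_{\alpha,i})}\big)\big(1-q^it^{2(ri-c_{\alpha,i}+1)}\big)}.
\end{multline*}

For $r=1$ this is $\prod_i(1-q^it^{2i-2})^{-1}(1-q^it^{2i})^{-1}$, the known series for the Hilbert schemes of points of $X_p$ \cite[Ch.~7]{Na}. For $p=r=2$ and $k=0$, the coefficients of $q$ and $q^2$ are
$$1+2t^2+t^4\qquad\text{and}\qquad1+2t^2+5t^4+5t^6+3t^8.$$
They agree with the independent computation on the $A_1$ ALE space in the appendix of \cite{BPT1}.

\begin{thebibliography}{99}

\bibitem{Ab} G.~Abdellaoui, \emph{Topology of moduli spaces of framed sheaves}, arXiv:1305.2878.

\bibitem{BB} A.~Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973), 480--497.

\bibitem{BM} U.~Bruzzo and D.~Markushevich, \emph{Moduli of framed sheaves on projective surfaces}, Doc. Math. 16 (2011), 399--410; arXiv:0906.1436.

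\bibitem{BMT} U.~Bruzzo, D.~Markushevich and A.~Tikhomirov, \emph{Uhlenbeck--Donaldson compactification for framed sheaves on projective surfaces}, Math. Z. 275 (2013), 1073--1093.

\bibitem{BPT1} U.~Bruzzo, R.~Poghossian and A.~Tanzini, \emph{Instanton counting on Hirzebruch surfaces}, arXiv:0809.0155.

\bibitem{BPT2} U.~Bruzzo, R.~Poghossian and A.~Tanzini, \emph{Poincar\'e polynomial of moduli spaces of framed sheaves on (stacky) Hirzebruch surfaces}, Comm. Math. Phys. 304 (2011), 395--409.

\bibitem{FP} R.~Flume and R.~Poghossian, \emph{An algorithm for the microscopic evaluation of the coefficients of the Seiberg--Witten prepotential}, Internat. J. Modern Phys. A 18 (2003), 2541--2563.

\bibitem{Ha} R.~Hartshorne, \emph{Stable reflexive sheaves}, Math. Ann. 254 (1980), 121--176.

\bibitem{HRV} T.~Hausel and F.~Rodriguez-Villegas, \emph{Cohomology of large semiprojective hyperk\"ahler varieties}, Ast\'erisque 370 (2015), 113--156; arXiv:1309.4914.

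\bibitem{La} S.~G.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975), 88--110.

\bibitem{Na} H.~Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, Univ. Lecture Ser. 18, Amer. Math. Soc., 1999.

\bibitem{NY} H.~Nakajima and K.~Yoshioka, \emph{Lectures on instanton counting}, in Algebraic structures and moduli spaces, CRM Proc. Lecture Notes 38, Amer. Math. Soc., 2004, 31--101.

\bibitem{Ne} T.~A.~Nevins, \emph{Moduli spaces of framed sheaves on certain ruled surfaces over elliptic curves}, Internat. J. Math. 13 (2002), 1117--1151.

\bibitem{OSV} H.~Ooguri, A.~Strominger and C.~Vafa, \emph{Black hole attractors and the topological string}, Phys. Rev. D 70 (2004), 106007.

\bibitem{VW} C.~Vafa and E.~Witten, \emph{A strong coupling test of $S$-duality}, Nuclear Phys. B 431 (1994), 3--77.

\end{thebibliography}

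\end{document}
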